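# Spin, statistics and unitarity from the partition function alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Z be a once-extended spin TQFT of dimension d ≥ 2. We prove that if the numbers Z assigns to closed d-manifolds are reflection positive, then its unextended truncation is unitary and satisfies spin-statistics. No Hermitian structure and no positivity of state spaces is assumed. The proof rests on a theorem that needs no positivity: when Z(S^{d−1}) = ℂ, fermion parity is a linear combination of bordisms, and bordisms create no null vectors. It follows that the truncation of any once-extended theory, unitary or not, is determined by its partition function.

## 1. Introduction

Manifolds are smooth, compact and spin. A *once-extended theory* is a symmetric monoidal functor Z from the spin bordism bicategory in dimensions d−2, d−1, d to the Morita bicategory of complex superalgebras. Its *truncation* is the resulting functor from the ordinary spin bordism category to sVect.

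Each state space Z(Σ) carries the spin flip θ and the fermion parity p = (−1)^F. *Spin-statistics* is the equation θ = p. Write W† for the reflection of a bordism W. A truncation is *unitary* if it is isomorphic to a symmetric monoidal dagger functor to super Hilbert spaces, as in [St].

**Definition.** The partition function of Z is *reflection positive* if, for every connected closed (d−1)-manifold Σ and all connected bordisms W₁,…,W_m: ∅ → Σ, the matrix of numbers Z(W_a† ∘ W_b) is Hermitian and positive semidefinite.

### Previous results

- Johnson-Freyd [JF, Theorem 0.1] treats once-extended étale-locally-spin theories. These are spin theories equipped with Galois descent data to ℝ. He deduces Hermiticity and spin-statistics from positive definiteness of the state spaces summed over spin structures.
- Freed and Hopkins [FH, Theorem 11.3] prove spin-statistics for unitary invertible theories. Krulewski, Müller and Stehouwer [KMS] prove a higher version, also for invertible theories.
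- Stehouwer [St] proves spin-statistics for every unitary unextended theory.
- McNamara and Wang [MW, Theorem 1.1] show that a reflection positive partition function arises from some unitary theory, which is unique *among unitary theories*.
- Without unitarity, invertible theories and certain finite path integral theories are known to be determined, within their class, by their partition functions [RSP].

These spin-statistics theorems all assume positive inner products on state spaces. The theorem of [MW] does not remove that assumption, because a given theory may contain states that its partition function does not see. The examples below show that this happens.

### New results

**Theorem A.** *Let d ≥ 2 and let Z be a once-extended theory whose partition function is reflection positive. Then the truncation of Z is unitary, and θ = p on every state space.*

The hypothesis of [JF] implies ours. After base change to ℂ, our matrices are, up to positive factors, Gram matrices of particular vectors in the spaces assumed positive there. Theorem A drops the descent data and replaces positivity of state spaces by inequalities among closed-manifold invariants. These inequalities are also necessary for unitarity.

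As in [FH, St], we read the conclusions as statements about state spaces. We claim nothing about positivity data in codimension two.

Call Z *simple* if Z(S^{d−1}) = ℂ, where the sphere has its bounding spin structure. The next two theorems assume no positivity.

**Theorem B.** *Let d ≥ 2, let Z be simple and once-extended, and let Σ be a closed (d−1)-manifold.*

1. *The operator p on Z(Σ) is a linear combination of operators Z(W), where W: Σ → Σ.*
2. *If x ∈ Z(Σ) is a nonzero linear combination of vectors Z(W), where W: ∅ → Σ, then Z(W′)x ≠ 0 for some W′: Σ → ∅.*

**Theorem C.** *Two once-extended theories of dimension d ≥ 2 with the same partition function have isomorphic truncations.*

Theorems A and C fail for unextended theories. The Frobenius superalgebra Λ(ξ,η), with the Berezin integral, defines an unextended 2-dimensional theory whose value on every nonempty closed surface is 0. It has odd states, but θ = 1. They also fail for d = 1: assign ℂ^{1|1}, with θ = 1, to the point.

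### Results used

We use the following theorems, together with elementary handle theory and invariant theory of reductive groups.

- **Dualizability** [SP, MS]. A once-extended theory assigns finite-dimensional semisimple superalgebras to closed (d−2)-manifolds, and finite-dimensional bimodules to bordisms between them.
- **First fundamental theorem** [Se, BR]. The 𝔤𝔩(V)-invariants in mixed tensor powers of a superspace V are spanned by the complete pairings of copies of V with copies of V*.
- **Ocneanu rigidity** [ENO, Theorem 2.27]. The Davydov–Yetter cohomology of a unital tensor functor between multifusion categories over ℂ vanishes in positive degrees.
- **Deligne's theorems** [D1, D2]. Consider a semisimple rigid symmetric ℂ-linear category with End(1) = ℂ and countably many simple objects. Any two symmetric tensor functors from it to sVect are isomorphic. If all dimensions are nonnegative integers, it is Rep(G) for an affine group scheme G. (The countable case follows from the finitely generated one by exhaustion, since restriction between the automorphism groups of fibre functors is surjective.)
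- **Doplicher–Roberts** [DR, Mü]. A rigid symmetric C*-tensor category with End(1) = ℂ has a symmetric tensor \*-functor to super Hilbert spaces.
- **Stehouwer's theorem** [St]. A unitary theory has θ = p.

## 2. Preliminaries

Put n = d−1, k = ⌊n/2⌋ and S = ∂Dⁿ. Commutators, centres and commutants are taken in the super sense unless stated otherwise.

### 2.1 The algebras A(U)

Let 𝒯 be the category whose objects are closed n-manifolds and whose morphisms are the linear combinations of the maps Z(W), completed under direct sums and summands. It is rigid symmetric monoidal, End(1) = ℂ, and Z: 𝒯 → sVect is faithful. We use the same notation for an object and its image under Z.

For a d-manifold Y, put F(Y) = ∂Y ∈ 𝒯. An embedding Y ⊂ Y′, pushed into the interior, gives a morphism F(Y) → F(Y′): take the complement of Y. This morphism depends only on the isotopy class of the embedding.

For an n-manifold U, put

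A(U) = F(U × I).

Stacking along I makes A(U) an algebra, and an embedding V ⊂ U gives a homomorphism i: A(V) → A(U). Disjoint submanifolds give commuting images. Hence A(V × I) is commutative for every (n−1)-manifold V. Likewise, a submanifold that can be isotoped into a collar of ∂U has central image in A(U).

For a closed (d−2)-manifold P, let 𝒞_P be the category of n-manifolds with boundary P, with

Hom(U,V) = Z(V ∪_P Ū).

Here Ū is the adjoint of U in the bordism bicategory. Composition is given by bordisms, and End(U) = A(U). A bordism from U to V relative to P defines an element of Hom(U,V), and gluing it on acts as composition with that element. Since Z preserves adjoints, Hom(U,V) is the superspace of Z(P)-module maps Z(U) → Z(V).

**Lemma 1.**

(a) *For U₁,…,U_m ∈ 𝒞_P, the algebra ⊕Hom(U_a,U_b) is semisimple. Its number of simple factors is bounded in terms of P.*

(b) *If U is obtained by gluing U₁ to U₂ along a union of boundary components, then the commutant of A(U₁) ⊗ A(U₂) in A(U) is purely even.*

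*Proof.* Part (a) holds because Z(P) is finite-dimensional and semisimple.

For (b), write Z(U) = M₁ ⊗_B M₂, where M₁ = Z(U₁) is a (B₁,B)-bimodule and M₂ = Z(U₂) is a (B,B₂)-bimodule. The central idempotents of B₁, B and B₂ act through A(U₁) or A(U₂). We may therefore assume that these three superalgebras are simple and that M₁, M₂ ≠ 0.

Over a simple superalgebra B we have

dim End_B(M) = (dim M)²/dim B,  dim(M₁ ⊗_B M₂) = dim M₁ · dim M₂/dim B.

Thus A(U₁) ⊗ A(U₂) → A(U) is a homomorphism between simple superalgebras of equal dimension. It is an isomorphism, and the commutant is ℂ. ∎

A commutative semisimple superalgebra is purely even, since its odd elements are nilpotent. In particular Z(S^{d−1}) = A(Dⁿ) ≅ ℂ^m. Its minimal idempotents act compatibly on the values of Z on connected manifolds. They split Z as a direct sum of simple theories, by Sawin's argument [Sa]; see also [RSP].

**Until Section 8, Z is simple.**

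### 2.2 Theorem B for d = 2

The state space of the nonbounding circle is Hom(I,I′) for two intervals, each with endomorphism algebra ℂ. By Lemma 1 it has dimension at most one. It is nonzero because the product of the two spin circles is a mapping torus of either circle, and its partition function is the trace of an automorphism of Z(∂D²) = ℂ. So all state spaces are lines.

Every spin pair of pants has a bounding boundary circle, and capping that circle gives a cylinder. Thus pants, discs and cylinders have nonzero values, and hence so does every bordism. Now p = ±1, and Z(W†) is inverse to Z(W) up to a nonzero scalar. This proves Theorem B for d = 2.

**Until Section 8, d ≥ 3.**

### 2.3 Reversing surgeries

A d-dimensional j-handle, where 0 < j < d, is a relative bordism

s: S^{j−1} × D^{d−j} → D^j × S^{d−j−1}.

The Hom spaces between these two objects, in both directions, are Z(S^{d−1}) = ℂ. Each is spanned by a disc. By semisimplicity, some multiple s⁺ of the disc in the reverse direction satisfies s s⁺ s = s.

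Consequently, if σ: F(Y) → F(Y′) is induced by attaching disjoint handles, reversing those surgeries gives a morphism σ⁺ of 𝒯 with

σ σ⁺ σ = σ.  (1)

Let Δ ⊂ U be a properly embedded disc of codimension j, where 1 ≤ j ≤ n−1. Write U|Δ for the complement of an open tubular neighbourhood of Δ. Then U × I is obtained from (U|Δ) × I by attaching a j-handle. Define the *transfer*

E = σ⁺: A(U) → A(U|Δ).

It has three properties.

- **(E1)** It is a map of A(U|Δ)-bimodules.
- **(E2)** If V ⊂ U contains a neighbourhood of Δ in U, then Ei = iE as maps A(V) → A(U|Δ).
- **(E3)** If i: A(U|Δ) → A(U) is injective, then Ei = 1.

Indeed, E is a surgery supported near the sphere ∂(Δ × I). The bordisms defining the actions in (E1) and the inclusion in (E2) can be taken to be products over that region, so they commute with the surgery. Property (E3) follows from (1). The same statements hold for several disjoint discs.

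We need two constructions.

**Closing a trivial handle.** For 1 ≤ j ≤ n−1, put

R_j = S^j × D^{n−j} ⊂ X_j = (S^j × S^{n−j}) ∖ (open ball).

Write ♮ for boundary connected sum. Then U ♮ X_j is obtained from U ♮ R_j by attaching a handle along pt × ∂D^{n−j}.

After multiplying by I, the framed attaching sphere bounds the framed disc pt × D^{n−j} × {1} in the boundary. So the handle can be cancelled by attaching one more handle. Given a spin structure on R_j, we give X_j the extension for which this cancellation is spin. Then A(U ♮ R_j) → A(U ♮ X_j) is injective, and (E3) applies. Only finitely many spin manifolds X_j arise.

**Doubling handles.** Suppose U is obtained from U₀ by attaching r disjoint j-handles, where 1 ≤ j ≤ n−1. Inside each handle choose two disjoint thinner parallel copies. Let U¹, U² and U¹² be the unions of U₀ with the first copies, the second copies, and both.

The inclusions U¹, U² ⊂ U are isotopic to diffeomorphisms. Hence the maps i_t: A(U^t) → A(U¹²) are injective. Let E₂: A(U¹²) → A(U²) be the transfer cutting the first copies. By (E3) and (E2),

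E₂i₂ = 1, and E₂i₁ factors through A(U₀) → A(U²).  (2)

Sliding each second copy over the first gives a diffeomorphism

U¹² ≅ U¹ ♮ R_j ♮ ⋯ ♮ R_j,  (3)

compatible with the inclusion of U¹. The r copies of R_j are attached at disjoint discs in ∂U¹.

## 3. A lemma in invariant theory

Let V₁,…,V_m be finite-dimensional superspaces. Let 𝔤 = ⊕𝔤𝔩(V_a), and let Γ be the product of their groups of even automorphisms. Let 𝕎 be a finite direct sum of tensor products of the V_a and their duals, and let f ∈ 𝕎₀ be an even element.

**Lemma 2.** *Suppose that no point of the closure of Γf is annihilated by a nonzero odd element of 𝔤. Then the parity operator of each V_a is a linear combination of contractions of tensor products of components of f and identity maps.*

The proof uses algebraic Berezin integration, as in [Go]. For the use of orbit closures to study algebraic structures, compare [Me].

*Proof.* Write 𝔤₁ = 𝔤₊ ⊕ 𝔤₋ for the maps from even to odd vectors and from odd to even vectors. These are abelian subalgebras and are dual as Γ-modules. Choose bases ξ₁,…,ξ_q of 𝔤₊ and η₁,…,η_q of 𝔤₋.

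*If v is a 𝔤₀-invariant vector in a 𝔤-module, then u = η₁⋯η_q ξ₁⋯ξ_q v is 𝔤-invariant.*

To see this, note that v′ = ξ₁⋯ξ_q v is killed by 𝔤₊ and transforms under 𝔤₀ by the character Λ^q𝔤₊. It suffices to work in the induced module Λ(𝔤₋) ⊗ v′. There u is killed by 𝔤₀ and 𝔤₋. For ξ ∈ 𝔤₊ and η ∈ 𝔤₋ we have

ηξu = [η,ξ]u − ξηu = 0.

But ξu lies in Λ^{q−1}𝔤₋ ⊗ v′, where only zero is killed by all of 𝔤₋. So ξu = 0, as claimed.

Choose f′ in the closure of Γf with closed orbit. Its stabilizer is reductive, by Matsushima's theorem. By hypothesis,

ω = η₁f′ ∧ ⋯ ∧ η_q f′ ∧ ξ₁f′ ∧ ⋯ ∧ ξ_q f′ ∈ Λ^{2q}𝕎₁

is nonzero. The stabilizer fixes ω because Λ^{2q}𝔤₁ is a trivial Γ-module. Choose a stabilizer-invariant ψ ∈ Λ^{2q}𝕎₁* with ψ(ω) = 1.

Fix V = V_a, with parity operator p. The value ψ ⊗ p at f′ defines an equivariant map on the orbit Γf′. Since this orbit is closed and Γ is reductive, the map extends to an invariant

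v ∈ (ℂ[𝕎₀] ⊗ Λ^{2q}𝕎₁* ⊗ End V)^Γ.

Regard v as an element of the 𝔤-module Sym(𝕎*) ⊗ End V, and form the 𝔤-invariant u above. Setting the odd coordinates to zero gives a Γ-equivariant polynomial map w ↦ u(w) from 𝕎₀ to the even endomorphisms of V.

An odd element ξ of 𝔤 lowers the degree in the odd coordinates by at most one. At w, its lowering part is contraction with ξw, up to sign. To pass from degree 2q to degree 0 in 2q steps, every step must lower the degree. Thus u(f′) is a nonzero multiple of ψ(ω)p. Rescale so that u(f′) = p.

The characteristic polynomials of u(w) on the even and odd parts of V are Γ-invariant functions of w. They therefore agree at f and f′. So u(f) has only the eigenvalue 1 on the even part and only −1 on the odd part. Hence p is a polynomial in u(f). By the first fundamental theorem, u(f) is a linear combination of contractions of the required kind. ∎

## 4. Proof of Theorem B(1)

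Fix Σ. Choose handle decompositions of Σ and of the finitely many X_j, with handles attached one at a time. Let 𝒰 be the finite list consisting of all stages of these decompositions and the auxiliary n-manifolds named in Steps 1–3 below.

We apply Lemma 2 to the spaces A(U), for U ∈ 𝒰. The components of f are:

- the multiplications and units;
- the isomorphisms φ: A(U)* → A(U) given by reflecting I;
- the finitely many maps i and E used below, including those induced by diffeomorphisms.

All of these are morphisms of 𝒯.

Let f′ lie in the closure of Γf. Every polynomial identity among these maps that is expressed by composition and tensor product also holds at f′. This covers associativity, the commutation relations, (E1), (E2), and each instance of Ei = 1.

*The algebras remain semisimple at f′.* An algebra A is semisimple exactly when its ordinary trace form τ: A → A* is invertible, where τ(x)(y) is the trace of left multiplication by xy. The function det(φτ) is a Γ-invariant polynomial. It is nonzero at f, hence at f′.

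*Lemma 1(b) remains true at f′.* Put B = A(U₁) ⊗ A(U₂) and M = A(U). Consider the odd part of the Hochschild complex

M → Hom(B,M) → Hom(B ⊗ B,M).

At f′ it is exact in the middle, since B is semisimple. At nearby points of Γf neither rank is smaller, and the sum of the ranks is still at most the middle dimension. Thus the ranks are the same as at f′. The first map is injective on Γf by Lemma 1(b), so it is injective at f′.

Now give all spaces the structure f′, and let Q be an odd element of 𝔤 annihilating f′. Then Q is a derivation of each A(U) and commutes with the maps i. Derivations of a semisimple superalgebra are inner, and its centre is even. So there is a **unique** odd element y_U ∈ A(U) with Q = [y_U, −].

We show that every y_U vanishes. Suppressing the maps i, we have three rules.

- **(R1)** If U is a product with I, then y_U = 0, since A(U) is purely even. This covers ∅, Dⁿ, P × I and R_j.
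- **(R2)** For a gluing as in Lemma 1(b), y_U = y_{U₁} + y_{U₂}. The difference is an odd element of the commutant.
- **(R3)** If Ei = 1, then y_{U|Δ} = Ey_U. Indeed, Qa = E[y_U, ia] = [Ey_U, a] by (E1).

**Step 1. If B_P is P × I with an open ball removed, then y_{B_P} = 0.**

We need this for P = S and for the boundaries P of the chosen stages.

Let U be P × I with two nearby open balls removed. Join the two holes by a straight arc Δ′. Join the second hole to P × {1} by a straight arc Δ disjoint from Δ′. A sphere enclosing both holes and Δ′ divides U into an outer part V ≅ B_P and an inner part V′ ≅ B_S. By (R2),

y_U = y_V + y_{V′}.

We have U|Δ ≅ B_P. Filling the second hole shows that A(U|Δ) → A(U) is injective, so (R3) applies to Δ.

The submanifold V is isotopic to U|Δ′, which contains Δ. Cutting it along Δ gives P × I. The submanifold V′ can be isotoped to contain Δ by pushing a finger along that arc. Cutting it along Δ then gives S × I.

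By (E2), Ey_V and Ey_{V′} lie in the images of the purely even algebras A(P × I) and A(S × I). Being odd, they vanish. Hence y_{B_P} = Ey_U = 0. Applying this also to P = S gives y_U = 0.

**Step 2. For every stage U, y_{U♮R_j} = y_U.**

With P = ∂U, we have U ♮ X_j = (U ∪_P B_P) ∪_S X_j. Step 1 and (R2) give

y_{U∪B_P} = y_U,  y_{U♮X_j} = y_U + y_{X_j}.

Apply the transfer to U ♮ R_j. It fixes y_U. By (E2), it sends y_{X_j} into the image of the even algebra A(R_j), and hence to zero. Now use (R3).

**Step 3. If U = U₀ ∪ (j-handle) and y_{U₀} = 0, then y_U = 0.**

For j = 0 or j = n, use (R1) and (R2).

Otherwise, double the handle. By (3) and Step 2, y_{U¹²} = i₁y_{U¹}. By (R3) and (2), the element y_{U²} = E₂i₁y_{U¹} lies in the image of A(U₀). Since Q vanishes on that image, y_{U²} is an odd central element of it. The image is semisimple, so y_{U²} = 0.

By induction, y vanishes on every stage, including Σ and the X_j. The formulas in Steps 1 and 2 then show that it vanishes on every auxiliary manifold. So Q = 0.

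Lemma 2 now shows that the parity operator p ⊗ p* of A(Σ) = Z(Σ) ⊗ Z(Σ)* belongs to 𝒯. Its partial supertrace over the second factor is (dim Z(Σ)) · p, where dim is the ordinary dimension. Hence p belongs to 𝒯. ∎

## 5. Semisimplification

A morphism f of 𝒯 is *negligible* if str(gf) = 0 for every g in the opposite direction. These morphisms form a tensor ideal 𝒩. By rigidity, Theorem B(2) says exactly that 𝒩 = 0. We begin with a standard argument; see [AK].

If f is a negligible endomorphism, then Theorem B(1) gives tr(f^m) = str(pf^m) = 0 for all m ≥ 1. So f is nilpotent. Conversely, the radical of an endomorphism algebra is negligible, since nilpotent maps have supertrace zero.

Thus 𝒩 is the radical of 𝒯. The quotient 𝒯/𝒩 is semisimple, and its simple objects correspond bijectively to the indecomposable objects of 𝒯.

Change the signs of the symmetry of 𝒯/𝒩 using p. All dimensions become nonnegative integers, so Deligne's theorem identifies the result with Rep(G). Grading the underlying vector spaces by p gives a symmetric tensor functor

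H: 𝒯 → sVect.

Its kernel is 𝒩, its image consists of all G-equivariant maps, and it sends p to the parity operator. We indicate values under H by a subscript. Every identity in 𝒯, including those of Section 2.3, holds under H.

**Lemma 3.** *Lemma 1(a) holds for H.*

*Proof.* The algebra A = ⊕Hom(U_a,U_b) is a self-dual object of 𝒯. Since p belongs to 𝒯, so do ordinary traces and the ungraded swap of tensor factors. In particular, the trace form τ: A → A* belongs to 𝒯.

For a self-duality φ: A* → A, the endomorphism φτ is invertible under Z. By Cayley–Hamilton it is invertible in 𝒯. So A_H is semisimple.

The dimension of the ungraded centre of A is the trace of x ↦ ∑ e_a x e^a, for τ-dual bases. This trace is an element of End_𝒯(1), so it has the same value under Z and H. This bounds the number of simple factors. ∎

Call L ∈ 𝒯 *finite* if the identity component G° acts trivially on H(L). Equivalently, G acts on H(L) through a finite quotient.

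**Lemma 4.** *If L is finite, every negligible morphism x: 1 → L is zero.*

*Proof.* The tensor powers of H(L) involve only finitely many simple representations. So the tensor powers of L involve only finitely many indecomposables L₁,…,L_r. The radical of End(⊕L_a) is nilpotent, say of order m. The morphism x^{⊗m} is a composite of m negligible morphisms between tensor powers of L, so it is zero. Hence the vector Z(x) is zero. ∎

## 6. Handlebodies below the middle dimension

**Proposition 5.** *If Y is a d-dimensional handlebody with handles of index at most k, then F(Y) is finite.*

*Proof.* **Step 1. We have Y ≅ U × I, where U has handles of index at most k.**

Induct on the index. Suppose the j-handles are to be attached to U × I, where U has handles of index less than j. Since 2j < d, the attaching spheres can be moved off the spines of U × {0,1} and into ∂U × I.

Since 2(j−1) < d−2, they project generically to disjoint embedded spheres in ∂U, and can be isotoped to those spheres. Since π_{j−1}(S^{d−j−1}) = 0, their framings can be homotoped so that the last vector points along I. The handles are then products with I.

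It remains to show that each D ∈ Lie(G) acts as zero on A_H(U). For the rest of the proof, all algebras and Hom spaces are formed using H. The operator D is even, commutes with all bordisms, and satisfies the Leibniz rule on tensor products.

**Step 2. D is implemented additively under ♮.**

Let P = ∂U, and fix r disjoint discs in P. Let ℱ be the category of r-tuples of connected n-manifolds with boundary S. Its Hom spaces are tensor products of those of 𝒞_S. Boundary connected sum makes ℱ monoidal, and ℱ acts on 𝒞_P at the chosen discs. All structure maps are bordisms.

The category ℱ is rigid. Replacing a tubular neighbourhood of an arc in a d-ball by (arc) × X turns cups and caps into evaluation and coevaluation bordisms for X and X̄. Straightening the arc gives the zigzag identities.

Adjoin sums, summands and parity shifts Π, and retain the even morphisms. By Lemma 3 and H(S^{d−1}) = ℂ, this turns ℱ into a fusion category and 𝒞_P into a finite semisimple module category over it.

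In each of ℱ and 𝒞_P there are even elements y_V ∈ End(V) with

Df = y_{V′}f − f y_V  for all f: V → V′.  (4)

To construct them, choose a finite direct sum V₀ of objects that contains every simple object up to parity. Write D = [y₀, −] on End(V₀). The map f ↦ Df + fy₀ on Hom(V₀,V) is End(V₀)-linear, so it is composition with a unique y_V. In ℱ, subtract a constant so that y vanishes on the unit object.

By the Leibniz rule,

c_{X,X′} = y_{X♮X′} − y_X − y_{X′}

is natural for morphisms of both parities in ℱ. It therefore extends to the fusion category, with c_{X,Π1} = 0. It is a Davydov–Yetter 2-cocycle, because D kills the associators.

By Ocneanu rigidity, c_{X,X′} = b_{X♮X′} − b_X − b_{X′} for a natural endomorphism b of the identity functor. The equation c_{X,Π1} = 0 and the isomorphism Π²1 ≅ 1 give b_{Π1} = 0 and b_{ΠX} = b_X. So b also commutes with odd morphisms. Replacing y by y − b preserves (4) and makes c zero.

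Now y_{V♮X} − y_V − y_X, for V ∈ 𝒞_P and X ∈ ℱ, is a 1-cocycle for the action functor. By Ocneanu rigidity it equals b_{V♮X} − b_V, for a natural endomorphism b of the identity of the module category. Taking X = Π1 again shows that b commutes with odd morphisms. After subtracting b, we have

y_{V♮X} = y_V + y_X.  (5)

**Step 3. D vanishes on A(U).**

Write U = U₀ ∪ (r handles of index k), where U₀ has handles of index less than k. Double the k-handles. By (3),

U¹² = U¹ ♮ R ⊂ U¹ ♮ X,

where R and X are r-tuples of copies of R_k and X_k.

By (5), D is the commutator with y_{U¹} + y_X on A(U¹ ♮ X). Apply the transfer to A(U¹²) and use (E1)–(E3). On A(U¹²) we obtain

D = [i₁y_{U¹} + z, −],

where z lies in the image of A(R). Each copy of S^k × D^{n−k} can be shrunk into a collar of ∂U¹², so z is central. Hence for x ∈ A(U²),

Dx = E₂[i₁y_{U¹}, i₂x] = [E₂i₁y_{U¹}, x].

By (2), E₂i₁y_{U¹} lies in the image of A(U₀). This image is central: U₀ and U² have spines of dimensions at most k−1 and k, and these can be made disjoint because 2k−1 < n. Therefore Dx = 0. ∎

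## 7. Proof of Theorem B(2)

Put ℓ = n−k−1. Then ℓ ∈ {k−1, k} and 2ℓ < n. Splitting a handle decomposition of Σ gives

Σ = U ∪_P V̄,

where U has handles of index at most k and V has handles of index at most ℓ. Thus H(Σ) = Hom_H(V,U). By Proposition 5, A(U) and A(V) are finite.

By Lemma 3, H(Σ) is a direct sum of simple (A_H(U), A_H(V))-bimodules eH(Σ). Here e ranges over those minimal central idempotents of A_H(U) that act nontrivially. The group G° acts trivially on both algebras, so it acts on each summand by a character.

Let c be the sum of those e whose character is nontrivial. Since G° is normal in G, the element c is G-invariant. By Lemma 4 it lifts uniquely to a morphism c: 1 → A(U) of 𝒯, and the lift is idempotent. By construction, the summand (1−c)Σ is finite.

We will prove that

c · Z(W) = 0  for every W: ∅ → Σ.  (6)

This suffices. By (6), any negligible x: 1 → Σ lies in the finite summand (1−c)Σ, and so vanishes by Lemma 4.

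**Decomposing W.** Build W from Σ × I by attaching handles in order of increasing index. Handles of index at most ℓ+1 have attaching spheres of dimension at most ℓ. Since 2ℓ < n, these spheres can successively be moved off V̄.

Let Y⁺ be the union of U × I with those handles. It is a bordism relative to P from some U′ to U. The remaining handles of W, read backwards, form a handlebody Y with indices at most d−ℓ−2 = k. Its boundary is U′ ∪_P V̄.

Let s ∈ F(Y⁺) = Hom(U′,U) be the vector defined by Y⁺. Then Z(W) = s ∘ Z(Y), so it is enough to show that cs = 0.

**The vector cs is negligible.** Under H, composition with cs is a G-equivariant map

F_H(Y) = Hom_H(V,U′) → cH(Σ).

By Proposition 5, G° acts trivially on the source. It has no nonzero invariants in the target. So this map is zero.

Every simple summand of the image of c occurs in V up to parity, by the choice of the idempotents e. By semisimplicity, if H(cs) were nonzero, it would have nonzero composite with some map V → U′. Hence H(cs) = 0.

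**The vector cs is zero.** Let Y⁻ ⊂ Y⁺ be the union of U × I with the handles of index at most k. Then F(Y⁻) is finite, by Proposition 5. Moreover, Y⁺ is obtained from Y⁻ by attaching disjoint (k+1)-handles; there are none if d is odd. Let σ: F(Y⁻) → F(Y⁺) be the corresponding map.

The vector cs is obtained by inserting c into U × I ⊂ Y⁺. So cs = σv, where v is the image of c in F(Y⁻). The vector σ⁺σv = σ⁺(cs) is negligible and lies in a finite object. It is zero by Lemma 4. By (1),

cs = σv = σσ⁺σv = 0.

This proves (6) and completes the proof of Theorem B. ∎

## 8. Proofs of Theorems C and A

Let d ≥ 2. For a simple theory, Theorem B and the first paragraphs of Section 5 give the following:

(∗) *𝒯 is semisimple, and it is the completed linearized bordism category modulo negligible morphisms.*

Traces of bordisms are partition functions, so this description of 𝒯 involves only the partition function.

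Now let Z = ⊕Z_a be any once-extended theory, with Z_a simple. The Frobenius form on Z_a(S^{d−1}) = ℂ is nondegenerate, so Z_a(S^d) ≠ 0. Cutting along a sphere gives

Z_a(W # W′) = Z_a(S^d)^{−1} Z_a(W) ⊗ Z_a(W′).  (7)

Hence χ_a(M) = Z_a(M)/Z_a(S^d) is a character of the monoid of closed connected d-manifolds under connected sum. Its value on the mapping torus of the identity of S^{d−1} is Z_a(S^d)^{−1}. So χ_a determines the partition function of Z_a.

**Proof of Theorem C.** On connected manifolds, Z = ∑ Z_a(S^d)χ_a. Distinct characters are linearly independent, and equal characters have equal nonzero coefficients. So the partition function determines the χ_a with multiplicity.

This reduces us to two simple theories with the same partition function. By (∗), they are symmetric tensor functors from the same semisimple category to sVect. By Deligne's theorem they are isomorphic. ∎

**Proof of Theorem A.** *Each Z_a has a reflection positive partition function.* Extend † antilinearly. For u in the algebra of the connected-sum monoid, let χ_a*(u) be the complex conjugate of χ_a(u†). Then χ_a* is again a character.

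Fix a, and let m be the multiplicity of χ_a. Choose u with χ_a(u) = 1 that is killed by every other character among the χ_b and χ_a*. Given connected null-bordisms W_t of a connected Σ, the Z-Gram matrix of the combinations u # W_t is positive semidefinite. By (7), it equals

m · χ_a(u†) · (Z_a(W_t† ∘ W_{t′}))_{t,t′}.

If χ_a* ≠ χ_a, then χ_a(u†) = 0, so u # D^d has norm zero. But its pairing with D^d is mZ_a(S^d) ≠ 0, contradicting Cauchy–Schwarz. Thus χ_a* = χ_a and χ_a(u†) = 1, which proves the claim.

A direct sum of unitary theories is unitary, so we may assume that Z is simple.

*Positivity holds for all Σ.* Reflection positivity for Σ = S^{d−1} shows that Z(S^d) > 0 and that Z(M†) is the complex conjugate of Z(M). Closed components of bordisms can therefore be treated as scalars.

If Σ has r+1 components, attach r one-handles to obtain a bordism t: Σ → Σ′ with Σ′ connected. The composite t†t is the connected sum of the identity cylinders of the components. By (7),

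Z(t†t) = Z(S^d)^{−r} · id.

Hence every linear combination x of bordisms ∅ → Σ satisfies

Z(x†x) = Z(S^d)^r Z((tx)†(tx)) ≥ 0.

*The category 𝒯 is a C\*-category.* The negligible ideal of the linearized bordism category is stable under †. By (∗), † descends to the morphisms of 𝒯 between manifolds.

Suppose ∑ f_a†f_a = 0, and put x_a = (f_a ⊗ 1) ∘ coev. Then ∑ Z(x_a†x_a) = 0. By positivity and Cauchy–Schwarz, each x_a is negligible. By Theorem B(2), each x_a is zero, and so is each f_a.

Thus † is a positive involution on a category with finite-dimensional Hom spaces. Completing under orthogonal sums and projections gives a rigid symmetric C\*-tensor category. It is equivalent to 𝒯, since every idempotent in a finite-dimensional C\*-algebra is equivalent to a projection.

As in [MW], the Doplicher–Roberts theorem now gives a symmetric tensor \*-functor to super Hilbert spaces. By (∗) and Deligne's theorem, its underlying functor is isomorphic to the **given** functor Z. So the truncation of Z is unitary, and Stehouwer's theorem gives θ = p. ∎
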